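# An elementary proof that Kontsevich's trees define an associative generating function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Dherin and Felder proved that the tree part of Kontsevich's star product is the unique natural product in the formal Lagrangian deformation operad with a given Poisson structure as its first order. We give a short proof from the definitions. It uses neither the associativity of the star product, nor compactified configuration spaces, nor any relation among Kontsevich's weights. We reduce associativity to one first-order identity, and prove that identity by comparing a small and a large semicircle in the upper half-plane.

## 1. The theorem

Let $\alpha$ be a smooth Poisson structure on $\mathbb R^d$. Thus $\alpha^{ij}=-\alpha^{ji}$ and, summing over repeated indices,
$$\alpha^{ik}\partial_k\alpha^{jl}+\alpha^{jk}\partial_k\alpha^{li}+\alpha^{lk}\partial_k\alpha^{ij}=0.\tag{1}$$
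All series in $\epsilon$ are formal. A smooth function of a series means its Taylor expansion about the constant term. Smoothness, boundedness and limits refer to each coefficient separately.

### Products

Consider series with smooth coefficients
$$S(p,q,x)=(p+q)\cdot x+\sum_{n\ge1}\epsilon^nS_n(p,q,x),\qquad p,q\in(\mathbb R^d)^*,\ x\in\mathbb R^d.$$
Write $\nabla_1,\nabla_2,\nabla_x$ for the gradients in the three arguments. The series $\sum_{n\ge1}\epsilon^nS_n$ belongs to the *formal deformation operad* of [1] if each $S_n$ is a homogeneous polynomial of degree $n+1$ in $(p,q)$.

Generating functions are composed by taking critical values, and the unit is $I(p,x)=p\cdot x$. The compositions $\Phi=S(S,I)$ and $\Psi=S(I,S)$ are
$$\begin{aligned}
\Phi(p,q,r,x)&=\operatorname{crit}_{\xi,y}\,\big[S(p,q,y)+S(\xi,r,x)-\xi\cdot y\big],\\
\Psi(p,q,r,x)&=\operatorname{crit}_{\xi,y}\,\big[S(q,r,y)+S(p,\xi,x)-\xi\cdot y\big].
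\end{aligned}\tag{2}$$
Each bracket has a unique critical point, found order by order in $\epsilon$.

An element of the operad is a *product* if $\Phi=\Psi$. It is *natural* [2] if $S_n(p,0,x)=S_n(0,p,x)=0$ and each part of $S_n$ that is homogeneous in $p$ vanishes at $q=p$. Equivalently, every $S_n$ vanishes when $p$ and $q$ are linearly dependent.

### Trees

A *Kontsevich tree* $\Gamma\in T_{n,2}$ has aerial vertices $1,\dots,n$ and two ground vertices $L,R$. Each aerial vertex $v$ sends an ordered pair of edges to two other vertices $v',v''$. The edges between aerial vertices must form a tree on $\{1,\dots,n\}$, so there are $n-1$ of them.

To form the *symbol* $\hat B_\Gamma(p,q,x)$, put an index on each edge. An aerial vertex with outgoing indices $i,j$ and incoming indices $k_1,\dots,k_m$ contributes $\partial_{k_1}\cdots\partial_{k_m}\alpha^{ij}(x)$. An edge with index $i$ contributes $p_i$ if it ends at $L$, and $q_i$ if it ends at $R$. Multiply these factors and sum over the indices.

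Let $H$ be the open upper half-plane and let $\varphi(z,w)=\arg\frac{w-z}{w-\bar z}$. The *weight* of $\Gamma$ is
$$W_\Gamma=\frac1{(2\pi)^{2n}}\int_{H^n}\bigwedge_{v=1}^n d\varphi(z_v,z_{v'})\wedge d\varphi(z_v,z_{v''}).$$
We place the ground vertices at $z_L=-1$ and $z_R=0$, a translate of the usual choice.

**Theorem** (Cattaneo–Dherin–Felder [1, 2]). *For every Poisson structure $\alpha$ on $\mathbb R^d$, the series*
$$S_\epsilon(\alpha)=\sum_{n\ge1}\frac{\epsilon^n}{n!}\sum_{\Gamma\in T_{n,2}}W_\Gamma\hat B_\Gamma$$
*is a product in the formal deformation operad. It is the unique natural product whose first order is $\epsilon\,\alpha^{ij}(x)p_iq_j$.*

### Previous work

The paper [1] takes the theorem from [2]. The proof in [2] expands both sides of (2) over bipartite trees by Runge–Kutta methods. It then reduces their equality to the relations among weights that underlie the associativity of Kontsevich's star product. Those relations come from Stokes' theorem on compactified configuration spaces [3].

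A quicker derivation applies the saddle point method to star products of exponentials [4, 2]. It is presented in [2] as non-rigorous, and it takes Kontsevich's associativity theorem as input. Recent work such as [10] still obtains the associativity of the tree series from formality and the generating function theorem.

Cabrera [7] constructs a smooth generating function from Karasev's symplectic realization [8] and the local groupoid construction of [9]. He shows that its Taylor series is the tree series. This extends the identification of the two source maps by Dherin [5] and Cabrera–Dherin [6]. Dherin's proof of that identification starts from the theorem above.

### What is new

The theorem is known, and the contribution here is the proof. It has two parts.

1. The single identity (3) below, "the source of a product is the source of its second factor", implies associativity. In [2] this identity is deduced from associativity. Reversing the implication means that we never expand (2) over trees or consider associativity relations for graphs with three inputs.
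2. The tree series satisfies (3) by a direct argument on the half-plane itself.

The analytic tools are Fubini's theorem, dominated convergence, and Stokes' theorem and the Poincaré lemma in the plane.

Several ingredients are borrowed. The map $s$ below is Karasev's [8], and the principle that a source map determines a local multiplication goes back to [8, 9]. The fields $X,\eta$ of Section 4 solve the classical equations of the Poisson sigma model. The link between such solutions and generating functions was proposed by Cattaneo and Felder [4] and developed by Cabrera [7]. Bounding tree weights one vertex at a time appears in [5]. The rooted tree recursion is classical, and the induction in Step 3 is of the kind used by Kuranishi in deformation theory. No result of these works is assumed.

## 2. One identity implies associativity

**Lemma 1.** *Suppose that $S(p,0,x)=p\cdot x$, and that some series $s(\xi,y)=y+O(\epsilon)$ with smooth coefficients satisfies*
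$$s\big(q,\nabla_2S(p,q,x)\big)=s\big(\nabla_xS(p,q,x),x\big).\tag{3}$$
*Then $\Phi=\Psi$.*

*Proof.* We show that $F=\Phi$ and $F=\Psi$ both solve the Hamilton–Jacobi problem
$$s(r,\nabla_rF)=s(\nabla_xF,x),\qquad F|_{r=0}=S(p,q,x).\tag{4}$$
When differentiating a critical value with respect to a parameter, we may hold the critical point fixed.

For $\Phi$, this gives $\nabla_r\Phi=\nabla_2S(\xi,r,x)$ and $\nabla_x\Phi=\nabla_xS(\xi,r,x)$. So the equation in (4) is (3) at $(\xi,r,x)$.

For $\Psi$, it gives $\nabla_r\Psi=\nabla_2S(q,r,y)$ and $\nabla_x\Psi=\nabla_xS(p,\xi,x)$. The critical point satisfies $\xi=\nabla_xS(q,r,y)$ and $y=\nabla_2S(p,\xi,x)$. Applying (3) at $(q,r,y)$ and then at $(p,\xi,x)$ yields
$$s(r,\nabla_r\Psi)=s(\xi,y)=s(\nabla_x\Psi,x).$$

At $r=0$ the brackets in (2) become $S(p,q,y)+\xi\cdot(x-y)$ and $S(p,\xi,x)+(q-\xi)\cdot y$. Both have critical value $S(p,q,x)$.

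Finally, $\Phi\equiv\Psi \pmod\epsilon$. Suppose that $\Phi\equiv\Psi\pmod{\epsilon^n}$. Since $s(\xi,y)=y+O(\epsilon)$, equation (4) gives $\nabla_r\Phi\equiv\nabla_r\Psi\pmod{\epsilon^{n+1}}$. Integrating from $r=0$ gives $\Phi\equiv\Psi\pmod{\epsilon^{n+1}}$. ∎

## 3. Angle forms

For $w\in\bar H=H\cup\mathbb R$, define a 1-form in the variable $z$ by
$$\omega_w=\frac1{2\pi}\,d_z\varphi(z,w)=\frac1{2\pi}\big(d\arg(z-w)+d\arg(z-\bar w)\big).$$
For a finite signed measure $\mu$ on $\bar H$, put $\omega_\mu=\int\omega_w\,\mu(dw)$. This converges absolutely for almost every $z\in H$, because $|\omega_w(z)|\le1/(\pi|z-w|)$. Call $\mu$ *regular* if $\mu=b\,\delta_{-1}+c\,\delta_0+\nu$, where $b,c\in\mathbb R$ and $\nu$ is a smooth integrable 2-form on $H$.

Write $z=\rho e^{i\pi\theta}$ with $0<\theta<1$, so that $\omega_0=d\theta$. Let $C_\rho$ be the semicircle of radius $\rho$, parametrized by $\theta$. For fixed $0<\rho_0<\rho_1$, let $J_\theta$ be the radial segment at angle $\pi\theta$, parametrized by $\rho\in[\rho_0,\rho_1]$.

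**Lemma 2.**

(a) *$\int_H|\omega_u\wedge\omega_w|\le1$ for all $u,w\in\bar H$.*

(b) *$\int_\gamma|\omega_w|\le2$ for every $w\in\bar H$ and every segment or circular arc $\gamma\subset H$.*

(c) *If $\mu$ is regular, then $\omega_\mu$ is smooth on $H$ and $d\omega_\mu=\nu$.*

(d) *Let $\mu$ be regular, or let $\mu=\delta_w$ with $w\in H$. Then, in $L^1$ of the parameter,*
$$\omega_\mu|_{C_\rho}\xrightarrow[\rho\to0]{}\mu(\{0\})\,d\theta,\qquad
\omega_\mu|_{C_\rho}\xrightarrow[\rho\to\infty]{}\mu(\bar H)\,d\theta,\qquad
\omega_\mu|_{J_\theta}\xrightarrow[\theta\to0]{}0.$$
*For $\mu=\delta_w$ with $w\in H$, the last limit also holds as $\theta\to1$.*

*Proof.* (a) Let $u\ne w$ be any two complex numbers. On either side of the line $uw$, a point $z$ is determined by the two base angles of the triangle $uwz$. These angles range over a region of area $\pi^2/2$. Hence
$$\int_{\mathbb C}|d\arg(z-u)\wedge d\arg(z-w)|=\pi^2.$$
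For $u=w$ the integral is zero. The form $4\pi^2\,\omega_u\wedge\omega_w$ is a sum of four such forms.

(b) On a line or circle, $\int|d\arg(z-u)|\le2\pi$ for every $u\in\mathbb C$. Indeed, the argument is either monotone and makes at most one turn, or has two monotone pieces, each of variation less than $\pi$.

(c) The atoms contribute smooth closed forms. Given a point of $H$, split $\nu$ into a smooth part $\nu'$ with compact support in $H$ and a part that vanishes near the point. The second part contributes a smooth closed form near the point, by differentiation under the integral. So does the term $d\arg(z-\bar w)$ integrated against $\nu'$. What remains is the convolution of $\nu'$ with $\frac1{2\pi}d\arg z$. It is smooth and has differential $\nu'$, since $d(d\arg z)=2\pi\delta_0$ as distributions.

(d) First let $\mu=\delta_w$ with $w\in H\cup\{-1,0\}$. The limits are then uniform, for the following reasons. The form $\omega_w$ is smooth near $z=0$ unless $w=0$. At infinity, $\omega_w-\omega_0=O(|z|^{-2})$. Finally, $\omega_w$ is smooth across $\mathbb R\setminus\{w\}$ and restricts to zero there, because $(z-w)(z-\bar w)>0$ for real $z\neq w$. The regular case follows by dominated convergence in $w$, using (b). ∎

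Write $\langle f\rangle_\rho=\int_0^1f(\rho e^{i\pi\theta})\,d\theta$ for the mean of $f$ on $C_\rho$.

**Lemma 3.** *Let $f$ be smooth on $H$. Suppose that $df$ is a finite sum of forms $g\,\omega_\mu$, with $g$ smooth and bounded and $\mu$ regular. Then $f$ is bounded, its means have limits $\langle f\rangle_0$ and $\langle f\rangle_\infty$, and*
$$\int_H\omega_w\wedge df=f(w)-\langle f\rangle_\infty\quad(w\in H),\qquad
\int_H\omega_0\wedge df=\langle f\rangle_0-\langle f\rangle_\infty.$$

*Proof.* Integrating $df$ along segments and using Lemma 2(b) shows that $f$ is bounded. By Lemma 2(a), $\omega_w\wedge df$ is integrable.

Away from $w$ we have $\omega_w\wedge df=-d(f\omega_w)$. Apply Stokes' theorem on the sector $\rho_0\le\rho\le\rho_1$, $\delta\le\theta\le1-\delta$. If $w\in H$, take the sector to contain $w$ and remove a shrinking disc around $w$. The radial sides contribute nothing as $\delta\to0$, by Lemma 2(d) if $w\in H$ and trivially if $w=0$. We obtain
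$$\int_{H\cap\{\rho_0<|z|<\rho_1\}}\omega_w\wedge df=f(w)+\int_{C_{\rho_0}}f\omega_w-\int_{C_{\rho_1}}f\omega_w,$$
where the term $f(w)$ is absent if $w=0$.

For $w=0$ the right side is $\langle f\rangle_{\rho_0}-\langle f\rangle_{\rho_1}$. This proves that both limits exist and gives the second formula. For $w\in H$, let $\rho_0\to0$ and $\rho_1\to\infty$ and use Lemma 2(d). ∎

## 4. The tree series satisfies (3)

From now on $S=(p+q)\cdot x+S_\epsilon(\alpha)$. In this section $(p,q,x)$ is fixed.

### Step 1. The weights

The integrand of $W_\Gamma$ is the Jacobian determinant of the $2n$ angles with respect to $z_1,\dots,z_n$. A tree has no directed cycle, so we can order its vertices with each vertex after its targets. The Jacobian matrix is then block triangular with $2\times2$ blocks. Therefore
$$W_\Gamma=\int_{H^n}\prod_{v=1}^n\big(\omega_{z_{v'}}\wedge\omega_{z_{v''}}\big)(z_v).\tag{5}$$
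The position of a vertex with no incoming edge occurs in only one factor. Integrating out such vertices one at a time, we see from Lemma 2(a) that (5) converges absolutely. The same holds if an edge ends at any other fixed point of $\bar H$. This justifies the uses of Fubini's theorem below.

We may also allow both edges of a vertex to end at the same ground vertex, since such trees have weight zero.

### Step 2. Rooted trees

Define two variants of the sum $\sum_n\frac{\epsilon^n}{n!}\sum_\Gamma W_\Gamma\hat B_\Gamma$, using (5) for the weights.

* For $w\in\bar H$, let $X^i(w)-x^i$ be the sum over trees with one *free edge*. This edge ends at the fixed point $w$ instead of at a vertex. It has the fixed index $i$ and contributes no factor $p$ or $q$. The *root* is the vertex it leaves.
* Let $\nu_k(z)$ be the sum over trees with one marked aerial vertex, the *root*. The root receives an extra derivative $\partial_k$, and its position $z$ is not integrated. Thus $\nu_k$ is an integrable 2-form on $H$, defined almost everywhere.

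Put
$$\mu_k=p_k\delta_{-1}+q_k\delta_0+\nu_k,\qquad\eta_k=\omega_{\mu_k}.$$
Differentiating a symbol in $q$ selects an edge ending at $R$. Differentiating it in $x$ selects an aerial vertex. Hence
$$\nabla_2S=X(0),\qquad\nabla_xS=\mu(\bar H).\tag{6}$$

We claim that
$$\nu_k=\epsilon\,\partial_k\alpha^{ij}(X)\,\eta_i\wedge\eta_j,\tag{7}$$
$$X^i(w)=x^i+\int_H\omega_w\wedge\beta^i,\qquad\text{where }\ \beta^i=2\epsilon\,\alpha^{ij}(X)\,\eta_j.\tag{8}$$

To see this, fix the root at $z$ and delete it. The aerial tree falls into branches, and the integral factors over them. There are $n!/(n_1!\cdots n_\ell!)$ ways to distribute the labels among the root and an ordered list of branches of sizes $n_1,\dots,n_\ell$. So each branch is summed independently, with its own factor $\epsilon^{n_a}/n_a!$. The contributions are as follows.

* An outgoing edge of the root with index $j$, other than the free edge, ends at $L$, at $R$, or at a vertex of a branch. In the last case it marks that vertex and applies $\partial_j$ to it. The three cases sum to $p_j\omega_{-1}+q_j\omega_0+\omega_{\nu_j}=\eta_j$.
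* A branch attached by an incoming edge with index $k$ is a tree with a free edge ending at $z$. Such branches sum to $X^k(z)-x^k$, and the edge applies $\partial_k$ to the root. Incoming branches are unordered, so $m$ of them carry a factor $1/m!$. By Taylor's formula, the sum over $m$ replaces $x$ by $X(z)$ in the factor at the root.

This proves (7) and (8). The factor $2$ in (8) appears because the free edge can be the first or the second edge of the root, and $\alpha^{ji}\eta_j\wedge\omega_w=\alpha^{ij}\omega_w\wedge\eta_j$.

### Step 3. The Jacobi identity

**Claim.** *On $H$, the series $X$ is smooth and bounded, $\nu$ is smooth, and*
$$dX^i=\beta^i=2\epsilon\,\alpha^{ij}(X)\,\eta_j.\tag{9}$$

*Proof.* Modulo $\epsilon$ we have $X=x$, $\nu=0$ and $\beta=0$, so the claim holds. Assume it modulo $\epsilon^n$. By Lemma 2(c), $\eta$ is smooth and $d\eta=\nu$ modulo $\epsilon^n$.

Now work modulo $\epsilon^{n+1}$. The formulas for $\nu$ and $\beta$ each contain a factor $\epsilon$. So $\nu$ is smooth, and each coefficient of $\beta$ is a finite sum of the kind allowed in Lemma 3. With $\alpha$ and its derivatives evaluated at $X$, the induction hypothesis and (7) give
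$$\begin{aligned}
d\beta^i&=2\epsilon\,\partial_k\alpha^{ij}\,\beta^k\wedge\eta_j+2\epsilon\,\alpha^{ik}\nu_k\\
&=2\epsilon^2\big(2\alpha^{lk}\partial_k\alpha^{ij}+\alpha^{ik}\partial_k\alpha^{jl}\big)\,\eta_j\wedge\eta_l.
\end{aligned}$$
The part of the last bracket that is antisymmetric in $j,l$ is the left side of (1). Hence $d\beta=0$, and $\beta=df$ for some smooth $f$ on $H$.

By Lemma 3, $f$ is bounded and (8) reads $X=x+f-\langle f\rangle_\infty$ on $H$. This is the claim modulo $\epsilon^{n+1}$. ∎

We can now apply Lemma 3 to $X$ itself. Comparing with (8), first for $w\in H$ and then for $w=0$, gives
$$\langle X\rangle_\infty=x,\qquad\langle X\rangle_0=X(0)=\nabla_2S.\tag{10}$$

### Step 4. Two semicircles

Given $a\in L^1\big([0,1],(\mathbb R^d)^*\big)[[\epsilon]]$ and $y\in\mathbb R^d[[\epsilon]]$, consider the problem
$$\frac{dY^i}{d\theta}=2\epsilon\,\alpha^{ij}(Y)\,a_j(\theta),\qquad\int_0^1Y\,d\theta=y.\tag{11}$$
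At each order, the first equation gives the derivative of a coefficient of $Y$ in terms of lower coefficients, and the second fixes the constant of integration. So (11) has a unique absolutely continuous solution on $[0,1]$. By the same induction, each coefficient of $Y$ depends continuously, in the uniform norm, on finitely many coefficients of $(a,y)$ in $L^1\times\mathbb R^d$.

For constant $a=\xi$, define
$$s(\xi,y)=Y(0).$$
Then $s(\xi,y)=y+O(\epsilon)$. Its coefficients are polynomials in $\xi$ and in $\alpha$ and its derivatives at $y$.

Write $\eta|_{C_\rho}=a_\rho\,d\theta$. The function $a_\rho$ is integrable by Lemma 2(b). By (9), the path $Y_\rho(\theta)=X(\rho e^{i\pi\theta})$ extends to $[0,1]$ as the solution of (11) with data $(a_\rho,\langle X\rangle_\rho)$. By Lemma 2(d), (6) and (10), these data tend to $(q,\nabla_2S)$ as $\rho\to0$, and to $(\nabla_xS,x)$ as $\rho\to\infty$. Hence
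$$\lim_{\rho\to0}Y_\rho(0)=s(q,\nabla_2S),\qquad\lim_{\rho\to\infty}Y_\rho(0)=s(\nabla_xS,x).$$

But $Y_\rho(0)$ does not depend on $\rho$. Indeed, $X$ is bounded, so (9) and Lemma 2(d) give
$$Y^i_{\rho_1}(\theta)-Y^i_{\rho_0}(\theta)=2\epsilon\int_{J_\theta}\alpha^{ij}(X)\,\eta_j\longrightarrow0\qquad(\theta\to0).$$
The two limits are therefore equal. This is (3).

## 5. Proof of the theorem

**Naturality.** A tree in $T_{n,2}$ has $2n-(n-1)=n+1$ edges ending on the ground. So its symbol is a homogeneous polynomial of degree $n+1$ in $(p,q)$. Since there is no directed cycle, some aerial vertex sends both its edges to the ground. That vertex contributes $\pm\alpha^{ij}p_iq_j$ or one of its $x$-derivatives, which vanishes when $p$ and $q$ are linearly dependent. Thus $S_\epsilon(\alpha)$ belongs to the operad and is natural.

**First order.** The map $z\mapsto\frac1\pi(\arg(z+1),\arg z)$ is an orientation-preserving diffeomorphism from $H$ onto the triangle $0<\theta_1<\theta_2<1$. So $\int_H\omega_{-1}\wedge\omega_0=\frac12$. The two trees in $T_{1,2}$ have weights $\pm\frac12$ and symbols $\pm\alpha^{ij}p_iq_j$, with matching signs. Hence $S_1=\alpha^{ij}p_iq_j$.

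**Associativity.** Naturality gives $S(p,0,x)=p\cdot x$, and Section 4 gives (3). By Lemma 1, $S_\epsilon(\alpha)$ is a product.

**Uniqueness.** Let two natural products agree below order $n\ge2$, and let $D$ be the difference of their $n$-th coefficients. We suppress the parameter $x$.

Changing a bracket in (2) at order $\epsilon^n$ changes its critical value, at that order, by the value of the perturbation at the order-zero critical point. These points are $(\xi,y)=(p+q,x)$ and $(q+r,x)$. Subtracting the two equations $\Phi=\Psi$ therefore gives
$$D(p,q)+D(p+q,r)=D(q,r)+D(p,q+r).$$
Put $A(p)=\nabla_2D(p,0)$, which is homogeneous of degree $n$. Differentiating in $r$ at $r=0$ gives
$$\nabla_2D(p,q)=A(p+q)-A(q).\tag{12}$$
The left side is a gradient in $q$. So the curl $\partial A^i/\partial p_j-\partial A^j/\partial p_i$ is translation invariant, hence constant. It is also homogeneous of degree $n-1\ge1$, so it vanishes.

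Thus $A=\nabla h$ with $h$ homogeneous of degree $n+1$. By Euler's identity and naturality,
$$(n+1)\,h(p)=p\cdot A(p)=\frac{d}{dt}\Big|_{t=0}D(p,tp)=0.$$
So $A=0$, and (12) gives $D(p,q)=D(p,0)=0$. By induction on $n$, the two products coincide. ∎

## 6. Two remarks

**The source map.** Put $q=0$ in (3). Since $s(0,y)=y$, we get $\nabla_2S(p,0,x)=s(p,x)$. Thus the source map of the tree series is Karasev's map, defined by (11). This recovers the formal comparison theorem of [5, 6].

**The tree form of the composition.** In [1] the formal composition is also written as a sum over bipartite trees. For a reader who takes that form as the definition, here is the counting argument of [1], in brief, showing that it agrees with the critical value.

A composition has a bracket of the form
$$\xi_0\cdot y_0+G(y)+F(\xi)-(\xi-\xi_0)\cdot(y-y_0),\qquad F,G=O(\epsilon).$$
Let $Z$ be the sum over labelled bipartite trees $t$, each with a factor $1/|t|!$. White vertices carry derivatives of $G$ at $y_0$, black vertices carry derivatives of $F$ at $\xi_0$, and edges contract the indices.

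Define $\xi-\xi_0$ and $y-y_0$ as the corresponding sums with a white or a black root, respectively, carrying one extra derivative. Deleting the root as in Step 2 gives $\xi-\xi_0=\nabla G(y)$ and $y-y_0=\nabla F(\xi)$. So $(\xi,y)$ is the critical point. In the same way, trees with a marked vertex sum to $G(y)+F(\xi)$, and trees with a marked edge sum to $(\xi-\xi_0)\cdot(y-y_0)$. A tree has one more vertex than it has edges, so the critical value is $\xi_0\cdot y_0+Z$.
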